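\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}

\begin{document}

\title{Exact conditions for almost sure convergence on chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60E15, 60H05.}
\keywords{Wiener chaos, polynomial chaos, homogeneous sums, decoupling, Remez inequality.}

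\begin{abstract}
Poly and Zheng proved that, in a fixed finite sum of Gaussian Wiener chaoses, almost sure convergence passes to every chaotic component. We determine how far their two hypotheses can be relaxed. For chaoses of bounded order built on arbitrary independent variables, multilinear or not, the conclusion holds if and only if one explicit series converges. For the orthogonal polynomial chaoses of an i.i.d.\ sequence, this becomes a geometric condition on the tail of the law, which depends on the order and can fail for sub-Gaussian laws. For Gaussian chaoses of arbitrary orders $q_n$, the conclusion holds when the convergence takes place at rate $(cq_n)^{-q_n/2}$ for some $c>0$, and no slower rate suffices.
\end{abstract}

\maketitle

\section{Introduction}

We start with a question. Let $X_1,X_2,\ldots$ be independent copies of a sub-Gaussian random variable $X$, and let $F_n$ be polynomials of degree two in these variables such that $F_n\to0$ almost surely (a.s.). Expand each $F_n$ in products of the orthogonal polynomials of $X$.
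\begin{center}
{\it Must the part of order two of this expansion tend to zero almost surely?}
\end{center}

For Gaussian $X$ it must, by a theorem of Poly and Zheng \cite{PZ}, whose proof relies on hypercontractivity. In general it need not. Let $X$ take the value $x_m=(m+1)!$ with probability $p_m=2^{-x_m^2}$ for each $m\ge1$, and the value $0$ otherwise. Cut $\N=\{1,2,\ldots\}$ into consecutive blocks $I_m$ of length $1/p_m$ and put
\[
F_n=X_n(X_n-x_m)/x_m^2,\qquad n\in I_m .
\]
Since $\sum_m\P(X>x_m)/p_m<\infty$, almost surely $X_n\le x_m$ for all large $m$ and all $n\in I_m$. Then $|F_n|\le x_{m-1}/x_m$, so $F_n\to0$ a.s. The part of order two of $F_n$ is $(X_n^2-aX_n-b)/x_m^2$ for two constants $a,b$. Each block contains an index with $X_n=x_m$ with probability at least $1-e^{-1}$, independently of the other blocks. The upper limit of this part is therefore equal to $1$ a.s.

Light tails are thus not enough, and what matters here is that the tail of $X$ sits on too few points. Our first theorem says that this is the only obstruction. Suppose that $\E X^{2q}<\infty$, and let $\varphi_0=1,\varphi_1,\ldots,\varphi_q$ be the orthonormal polynomials of $X$, with $\varphi_k=0$ if $X$ takes at most $k$ values. For $p\le q$, the $p$th \emph{polynomial chaos} is the closed span in $L^2(\P)$ of the products $\prod_i\varphi_{\alpha_i}(X_i)$ with $\sum_i\alpha_i=p$. We write $J_p$ for the orthogonal projection onto it. Gaussian $X$ gives the Wiener chaoses.

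\begin{thm}\label{thm-iid}
Let $q\ge1$, and let $X_1,X_2,\ldots$ be independent copies of a real random variable $X$ with $\E X^{2q}<\infty$. Denote by $\mathcal S_q$ the sum of the polynomial chaoses of orders $0,\ldots,q$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] If $F_n\in\mathcal S_q$ and $F_n\to F$ a.s., then $F\in\mathcal S_q$ and $J_pF_n\to J_pF$ a.s.\ for all $p\le q$.
\item[\rm(ii)] There is a constant $C$ such that, for all sequences $(F_n)$ in $\mathcal S_q$, all $p\le q$ and all $t>0$,
\[
\P\big(\sup_n|J_pF_n|>Ct\big)\le C\,\P\big(\sup_n|F_n|>t\big).
\]
\item[\rm(iii)] There is a constant $C\ge1$ such that, for all $t\ge1$ and all $z_1,\ldots,z_q\in\R$,
\begin{equation}\label{Rq}\tag{$R_q$}
\P\big(|X|>Ct\big)\le C\,\P\big(\min_{j\le q}|X-z_j|>t\big).
\end{equation}
\end{enumerate}
\end{thm}

Assertion (i) for Gaussian $X$ is \cite[Theorem 1.1]{PZ}. Condition \eqref{Rq} holds for bounded laws and for laws whose density, or mass function on the integers, is monotone near $+\infty$ and near $-\infty$. So the Laguerre, Jacobi, Charlier and Meixner chaoses, for example, behave like the Hermite one. On the other hand, for each $q$ some sub-Gaussian law satisfies $(R_q)$ but not $(R_{q+1})$. These facts are checked in Remark \ref{rem-ex}.

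Earlier work on independent variables deals with \emph{homogeneous sums}, that is, with multilinear polynomials. Poly and Zheng \cite[Theorem 1.3]{PZ} treated centered variables with unit variance and bounded moments of order $2+\delta$. The work closest to ours is that of Adamczak \cite{Ad}. Using decoupling, he showed that almost sure convergence of multilinear polynomials passes to their homogeneous parts, at all orders, exactly when the constant $1$ is not a limit in probability of linear forms in the $X_i$. For i.i.d.\ variables he proved this equivalent to
\begin{equation}\label{Adam}
\big|\E X\1_{\{|X|\le1/t\}}\big|\le C\Big(t^{-1}\P(|X|>1/t)+t\Var\big(X\1_{\{|X|\le1/t\}}\big)\Big)\quad\text{for all small }t>0 .
\end{equation}
For variables with different laws he obtained a sufficient condition, consisting of a uniform version of \eqref{Adam}, tightness and anti-concentration. He also answered the two open questions of \cite{PZ}; further counterexamples are due to Pratelli and Rigo \cite{PR}. Theorem \ref{thm-iid} shows that the problem no longer reduces to order one when powers of the variables are allowed.

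We deduce Theorem \ref{thm-iid} from a criterion that covers both settings and requires neither moments nor identical distributions.

\medskip
\noindent{\bf Notation.} Fix $q\ge1$. Let $Y_i=(Y_{i,1},\ldots,Y_{i,q})$, $i\in\N$, be independent random vectors, and set $Y_{i,0}=1$. We regard $Y_{i,k}$ as having order $k$. For $0\le p\le q$, the chaos $\cC_p$ is the closure, for convergence in probability, of the span of the products $Y_\alpha=\prod_iY_{i,\alpha_i}$ with $|\alpha|:=\sum_i\alpha_i=p$. We study the property
\begin{equation}\label{Dq}\tag{$D_q$}
F_{n,p}\in\cC_p\ \text{ and }\ \sum_{p=0}^qF_{n,p}\to0\ \text{a.s.}\quad\Longrightarrow\quad F_{n,p}\to0\ \text{a.s.\ for each }p\le q .
\end{equation}
We always assume that, for each $i$, the nonzero variables among $Y_{i,0},\ldots,Y_{i,q}$ are linearly independent, since otherwise a constant sequence violates \eqref{Dq}. The nonzero $Y_\alpha$ are then linearly independent. On their span $\cP_q=\operatorname{span}\{Y_\alpha:|\alpha|\le q\}$, let $J_p$ be the linear map that keeps the terms with $|\alpha|=p$. Put $V_i=\operatorname{span}\{Y_{i,0},\ldots,Y_{i,q}\}$ and $\tau(x)=\max(-1,\min(x,1))$. For $K\ge1$, define
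\begin{align*}
A_i(K)&=\sup_{f\in V_i}\Big\{\P\big(\max_{k\le q}|J_kf|>K\big)-K\,\P\big(|f|>1\big)\Big\},\\
B_i(K)&=\sup_{f\in V_i}\Big\{\min\big(1,|J_0f-\E\tau(f)|\big)-K\,\E\big[\tau(f)^2\big]\Big\}.
\end{align*}
These numbers lie in $[0,1]$, are nonincreasing in $K$, and depend only on the law of $Y_i$.

\begin{thm}\label{thm-gen}
Property \eqref{Dq} holds if and only if
\begin{equation}\label{series}
\sum_{i\in\N}\big(A_i(K)+B_i(K)\big)<\infty\quad\text{for some }K\ge1 .
\end{equation}
In that case, if $F_{n,p}\in\cC_p$ and $\sum_{p\le q}F_{n,p}$ converges a.s., then each $F_{n,p}$ converges a.s.\ to an element of $\cC_p$.
\end{thm}

Homogeneous sums correspond to $Y_i=(X_i,0,\ldots,0)$. For them the criterion simplifies, and it extends the explicit characterization of \cite{Ad} from i.i.d.\ sequences to all independent sequences.

\begin{cor}\label{cor-hom}
Let $X_i$, $i\in\N$, be independent nonconstant real random variables, let $m_i$ be a median of $X_i$, and let $q\ge1$. The homogeneous sums in $(X_i)$ satisfy \eqref{Dq} if and only if, for some $K\ge1$,
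\begin{equation}\label{series-hom}
\sum_{i\in\N}\ \sup_{t\ge0}\Big\{\min\Big(1,\big|tm_i+\E\tau\big(t(X_i-m_i)\big)\big|\Big)-K\,\E\Big[\tau\big(t(X_i-m_i)\big)^2\Big]\Big\}<\infty .
\end{equation}
\end{cor}

The series may converge although \eqref{Adam} fails for every single $X_i$; see Remark \ref{rem-hom}.

Our last theorem returns to the Gaussian case and removes the other hypothesis of \cite[Theorem 1.1]{PZ}, the bound on the order. Let $W$ be an isonormal Gaussian process over a nonzero real separable Hilbert space. Here $J_p$ is the projection onto its $p$th Wiener chaos.

\begin{thm}[\bf Unbounded orders]\label{thm-Gauss}
Let $q_n\ge1$ be integers and $a_n>0$ real numbers. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is $c>0$ such that $a_n\ge(cq_n)^{q_n/2}$ for all $n$.
\item[\rm(ii)] Whenever $F_n$ belongs to the sum of the Wiener chaoses of orders $0,\ldots,q_n$ and $a_nF_n\to0$ a.s., we have $J_pF_n\to0$ a.s.\ for every $p\ge0$.
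\item[\rm(iii)] For every such sequence, $\E\big[\sup_{n\ge m}\sum_{p\ge0}|J_pF_n|\big]\to0$ as $m\to\infty$.
\end{enumerate}
\end{thm}

The choice $q_n=q$, $a_n=1$, applied to $F_n-F$, gives the convergence statement of \cite[Theorem 1.1]{PZ}.

Here is an outline of the proofs. As in \cite{PZ}, we separate the chaoses by means of the operators $T_s=\sum_ps^pJ_p$. In the Gaussian case $T_s$ is a conditional expectation, but in general it need not be positive. We follow \cite{Ad} in using decoupling, which leaves us with vector-valued sums $\sum_if_i$, where the entries of $f_i$ lie in $V_i$. For homogeneous sums only the constant term would remain to be controlled, and the numbers $B_i$ do this. In our setting one must also compare the fluctuations of $\sum_iT_sf_i$ with those of $\sum_if_i$. We replace the summands one at a time inside a Rademacher average, paying $A_i$ at the $i$th step. This device is adapted from the work of Bednorz and Tkocz \cite{BT} on domination of sums of symmetric vectors. The shape of \eqref{series} is modelled on the inclusion criteria for Musielak--Orlicz sequence spaces \cite{Mu}. Theorem \ref{thm-Gauss} rests on a Gaussian Remez inequality with the right dependence on the degree, which we prove with the Gaussian exchangeable pair used in \cite{PZ}.

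We do not know how to relax both hypotheses at once.

\medskip
\noindent{\bf Open question.} Let $X$ have all moments and satisfy \eqref{Rq} for every $q$. When does some rate play the role of $(cq_n)^{q_n/2}$ for the polynomial chaoses of $X$, and what is the best one?
\medskip

Section \ref{sec-gen} contains the proofs of Theorem \ref{thm-gen} and Corollary \ref{cor-hom}. Theorems \ref{thm-iid} and \ref{thm-Gauss} are proved in Sections \ref{sec-iid} and \ref{sec-Gauss}. The classical probabilistic inequalities that we invoke by name can be found in \cite{dG,LT}.

\section{Almost sure convergence on chaoses of independent variables}\label{sec-gen}

For $y\in\R^r$, let $|y|=\max_j|y_j|$. For a random vector $F$, let $\|F\|_0=\E\min(1,|F|)$. A sequence of random vectors $F_n$, whose finite dimensions may depend on $n$, is called \emph{null} if $\|F_n\|_0\to0$. Linear maps act on vectors entry by entry. We say that a linear map $T$ is \emph{stable} on a space $\mathcal E$ of random variables if it sends null sequences with entries in $\mathcal E$ to null sequences. Equivalently, for each $\eta>0$ there is $C_\eta$ such that
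\begin{equation}\label{stable}
\|TF\|_0\le\eta+C_\eta\|F\|_0\qquad\text{for all }r\ge1\text{ and }F\in\mathcal E^r .
\end{equation}
We write $\cL\subset\cP_q$ for the space of finite sums $\sum_if_i$ with $f_i\in V_i$. In this section a prime denotes an independent copy.

\begin{lemma}\label{lem-stable}
Property \eqref{Dq} holds if and only if $J_0,\ldots,J_q$ are stable on $\cP_q$.
\end{lemma}

\begin{proof}
If $J_p$ is not stable, there are vectors $F_n$ with $\|F_n\|_0\le2^{-n}$ and $\inf_n\|J_pF_n\|_0>0$. List the entries of $F_1$, then those of $F_2$, and so on. The resulting sequence tends to zero a.s., and its image under $J_p$ does not.

Conversely, let the $J_p$ be stable, and let $F_n=\sum_pF_{n,p}\to0$ a.s. Changing $F_{n,p}$ by at most $2^{-n}$ in $\|\cdot\|_0$, we may assume that $F_n\in\cP_q$ and $F_{n,p}=J_pF_n$. Now a sequence $(G_n)$ tends to zero a.s.\ if and only if the vectors $(G_n,\ldots,G_{m_n})$ form a null sequence for every choice of $m_n\ge n$. Hence $J_pF_n\to0$ a.s.
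\end{proof}

\subsection{The constant term and the necessity of the series}

We shall use the following observation twice.

\smallskip
\noindent{\bf Observation.} Let $u_i,v_i:V_i\to[0,1]$ vanish at $0$, and suppose that $\sum_i\sup(u_i-nv_i)=\infty$. Then there are a finite set $I$ and elements $f_i\in V_i$ such that
\begin{equation}\label{select}
\sum_{i\in I}u_i(f_i)\ge1\qquad\text{and}\qquad\sum_{i\in I}v_i(f_i)\le2/n .
\end{equation}
Indeed, choose $f_i$ at which $u_i-nv_i$ is at least half its supremum. Then $v_i(f_i)\le u_i(f_i)/n$ and $\sum_iu_i(f_i)=\infty$. Stop this sum the first time it reaches $1$.

\begin{lemma}\label{lem-const}
Let $U_i\subset V_i$ be sets such that every $f\in V_i$ has a median $c$ with $f-c\in U_i$. Define $B_i^U(K)$ like $B_i(K)$, with the supremum restricted to $U_i$. Then $J_0$ is continuous on $\cL$ for convergence in probability if and only if $\sum_iB^U_i(K)<\infty$ for some $K$. In particular, this holds with $U_i=V_i$ and $B_i^U=B_i$.
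\end{lemma}

\begin{proof}
Note that $0\in U_i$, so $0\le B_i^U\le B_i$. For finite families $g_{n,i}\in V_i$,
\begin{equation}\label{wlln}
\sum_i\E\big[\tau(g_{n,i})^2\big]\to0\quad\Longrightarrow\quad\sum_i\big(g_{n,i}-\E\tau(g_{n,i})\big)\to0\ \text{ in probability},
\end{equation}
because the sum on the left bounds both $\P(\exists i:g_{n,i}\ne\tau(g_{n,i}))$ and $\Var\sum_i\tau(g_{n,i})$.

Suppose that $\sum_iB_i^U(n)=\infty$ for every $n$, so that the same holds for $B_i$. By \eqref{select}, there are finite families $g_{n,i}\in V_i$ with
\[
\sum_i\big|J_0g_{n,i}-\E\tau(g_{n,i})\big|\ge1\qquad\text{and}\qquad\sum_i\E\big[\tau(g_{n,i})^2\big]\le2/n .
\]
As $\tau$ is odd, we may change the signs of the $g_{n,i}$ so that every difference in the first sum is nonnegative. Then $S_n=\sum_i(g_{n,i}-\E\tau(g_{n,i}))$ tends to zero in probability while $J_0S_n\ge1$. So $J_0$ is not continuous.

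Suppose now that $\sum_iB_i^U(K)<\infty$, and let $S_n=\sum_if_{n,i}\to0$ in probability. If $\chi_{n,i}$ is the characteristic function of $f_{n,i}$, then, uniformly in $u\in[0,1]$,
\[
\sum_i\E\big[1-\cos\big(u(f_{n,i}-f_{n,i}')\big)\big]=\sum_i\big(1-|\chi_{n,i}(u)|^2\big)\le-\log\big|\E e^{\mathrm iuS_n}\big|^2\to0 .
\]
Integrate in $u$ and use $1-(\sin x)/x\ge\tau(x)^2/7$ to get $\sum_i\E[\tau(f_{n,i}-f_{n,i}')^2]\to0$. Subtract a median from $f_{n,i}$ to obtain $g_{n,i}\in U_i$. The symmetrization inequality $\P(|g_{n,i}|>t)\le2\P(|f_{n,i}-f'_{n,i}|>t)$ shows that $\sigma_n:=\sum_i\E[\tau(g_{n,i})^2]\to0$. The sum on the right of \eqref{wlln} differs from $S_n$ by a constant, which must therefore tend to zero. Thus
\[
J_0S_n=\sum_id_{n,i}+o(1),\qquad d_{n,i}:=J_0g_{n,i}-\E\tau(g_{n,i}).
\]
For fixed $i$ we have $g_{n,i}\to0$ in probability. Hence $d_{n,i}\to0$, since linear maps on the finite-dimensional space $V_i$ are continuous. Given $\eta\in(0,1)$, choose $N$ with $\sum_{i>N}B_i^U(K)\le\eta$. Then
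\[
\sum_{i>N}\min(1,|d_{n,i}|)\le K\sigma_n+\eta .
\]
For large $n$ the right side is less than $1$, so the minima can be dropped. It follows that $\limsup_n|J_0S_n|\le\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm-gen}]
Assume \eqref{Dq}. By Lemmas \ref{lem-stable} and \ref{lem-const}, $\sum_iB_i(K)<\infty$ for large $K$. Suppose that $\sum_iA_i(n)=\infty$ for every $n$. By \eqref{select}, there are finite families $f_{n,i}\in V_i$ with
\[
\sum_i\P\big(\max_k|J_kf_{n,i}|>n\big)\ge1\qquad\text{and}\qquad\sum_i\P\big(|f_{n,i}|>1\big)\le2/n .
\]
The vectors $F_n=(f_{n,i}/n)_i$ form a null sequence. By independence, however, $\P(\max_k|J_kF_n|>1)\ge1-e^{-1}$. This contradicts Lemma \ref{lem-stable}.
\end{proof}

\subsection{The sufficiency of the series}

Let $(\varepsilon_i)$ be independent symmetric signs, independent of everything else. For a finitely supported sequence $y=(y_i)$ in $\R^r$, put
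\[
\Phi(y)=\E_\varepsilon\Big|\sum_i\varepsilon_iy_i\Big| .
\]
This is a norm, and it is even in each $y_i$. It therefore does not increase when some $y_i$ are replaced by $0$. There is an absolute constant $c>0$ such that, for independent symmetric vectors $Z=(Z_i)$,
\begin{equation}\label{Kahane}
c\,\|\Phi(Z)\|_0\le\Big\|\sum_iZ_i\Big\|_0\le\|\Phi(Z)\|_0 .
\end{equation}
To see this, replace $Z_i$ by $\varepsilon_iZ_i$ and condition on $Z$. The upper bound is Jensen's inequality. For the lower bound, the Khintchine--Kahane and Paley--Zygmund inequalities show that $|\sum_i\varepsilon_iy_i|\ge\Phi(y)/2$ with probability bounded below by an absolute constant.

\begin{lemma}\label{lem-add}
If \eqref{series} holds and $0\le s\le1$, then $T=T_s=\sum_{p\le q}s^pJ_p$ is stable on $\cL$.
\end{lemma}

\begin{proof}
Take an integer $K$ satisfying \eqref{series}, and write $A_i=A_i(K)$ and $M=(q+1)K$.

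\smallskip
\noindent\emph{Step 1: one summand.} Let $g\in V_i^r$. All entries of $J_kg$ are multiples of $Y_{i,k}$, so $|J_kg|=|J_kg_j|$ for a deterministic index $j=j(k)$. Thus $\P(|J_kg|>K)\le K\P(|g|>1)+A_i$. Summing over $k$ gives
\[
\P(|Tg|>M)\le M\big(\P(|g|>1)+A_i\big).
\]
A nonempty closed symmetric convex set $D\subset\R^r$ has the form $\{y:\sup_{j\in\N}|\langle y,u_j\rangle|\le1\}$. Apply the last inequality to the vector $(\langle g,u_j\rangle)_{j\le m}$ and let $m\to\infty$. We obtain
\begin{equation}\label{convex}
M^{-1}\,\P(Tg/M\notin D)\le\P(g\notin D)+A_i .
\end{equation}

\smallskip
\noindent\emph{Step 2: many summands.} Let $g_i\in V_i^r$, with only finitely many nonzero. Let $\kappa_i$ be independent uniform variables on $\{1,\ldots,M\}$, independent of $(Y_i)$, and put $Z_i=\1_{\{\kappa_i=1\}}Tg_i/M$. By \eqref{convex},
\[
\P(Z_i\notin D)\le\P(g_i\notin D)+A_i
\]
for every closed symmetric convex set $D$; for the empty set this is trivial. When all other coordinates are fixed, $\{y_i:\Phi(y)\le t\}$ is such a set. Replacing $Z_i$ by $g_i$ one index at a time, we find that, for $t>0$ and $N\ge0$,
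\[
\P\big(\Phi((Z_i)_{i>N})>t\big)\le\P\big(\Phi((g_i)_{i>N})>t\big)+\sum_{i>N}A_i .
\]
The sequence $(Tg_i/M)_i$ is the sum over $l\le M$ of the sequences $(\1_{\{\kappa_i=l\}}Tg_i/M)_i$, each of which has the law of $(Z_i)$. Therefore
\begin{equation}\label{tensor}
\P\big(\Phi((Tg_i)_{i>N})>M^2t\big)\le M\,\P\big(\Phi(g)>t\big)+M\sum_{i>N}A_i .
\end{equation}

\smallskip
\noindent\emph{Step 3: centering.} Let $S_n=\sum_if_{n,i}$ be a null sequence, with $f_{n,i}\in V_i^{r_n}$, and write $f_n=(f_{n,i})_i$. Then $S_n-S_n'$ is null, so $\|\Phi(f_n-f_n')\|_0\to0$ by \eqref{Kahane}. By Fubini's theorem, there are deterministic vectors $c_{n,i}$ such that $g_{n,i}=f_{n,i}-c_{n,i}$ satisfies $\|\Phi(g_n)\|_0\to0$.

For fixed $i$, the sequence $(g_{n,i})_n$ is null. So is $(J_kg_{n,i})_n$: select the entry $j(k)$ as in Step 1 and use the continuity of $J_k$ on $V_i$. Hence $(Tg_{n,i})_n$ is null. Now
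\[
\Phi(Tg_n)\le\sum_{i\le N}|Tg_{n,i}|+\Phi\big((Tg_{n,i})_{i>N}\big).
\]
Letting $n\to\infty$ and then $N\to\infty$ in \eqref{tensor}, we see that $\Phi(Tg_n)\to0$ in probability.

Since $T$ fixes constants, $Tf_n-(Tf_n)'=Tg_n-(Tg_n)'$. By \eqref{Kahane}, the sequence $TS_n-(TS_n)'$ is null. By Fubini's theorem again, $TS_n-b_n$ is null for some deterministic vectors $b_n$. Lemma \ref{lem-const} shows that $J_0$ is stable on $\cL$, as we may apply it to the entry with the largest constant term in absolute value. Consequently
\[
b_n=J_0S_n-J_0(TS_n-b_n)
\]
is null, and so is $TS_n$.
\end{proof}

To pass from $\cL$ to $\cP_q$ we use decoupling, as in \cite{Ad}. Let $F\in\cP_q^r$. By padding products with factors $Y_{i,0}=1$ and averaging over permutations, we can write $F$ as a finite sum
\begin{equation}\label{repr}
F=\sum_{\mathbf i,\mathbf k}a(\mathbf i,\mathbf k)\,Y_{i_1,k_1}\cdots Y_{i_q,k_q}.
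\end{equation}
Here $i_1,\ldots,i_q$ are distinct, $k_1+\cdots+k_q\le q$, and $a(\mathbf i,\mathbf k)\in\R^r$ is invariant under simultaneous permutations of $\mathbf i$ and $\mathbf k$. Take independent copies $Y^{(1)},\ldots,Y^{(q)}$ of the sequence $(Y_i)$ and set
\[
\widetilde F=\sum_{\mathbf i,\mathbf k}a(\mathbf i,\mathbf k)\,Y^{(1)}_{i_1,k_1}\cdots Y^{(q)}_{i_q,k_q}.
\]
The theorem of de la Pe\~na and Montgomery-Smith \cite{dM} (see also \cite[Theorem 3.4.1]{dG}) applies to Banach space valued $U$-statistics in arbitrary independent variables, with kernels that depend on $\mathbf i$ and have this symmetry. It provides a constant $C_q$, depending only on $q$, such that for all $t>0$
\begin{equation}\label{dec}
\P(|F|>C_qt)\le C_q\,\P(|\widetilde F|>t)\qquad\text{and}\qquad\P(|\widetilde F|>C_qt)\le C_q\,\P(|F|>t).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-gen}]
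Assume \eqref{series}. Let $(F_n)$ be a null sequence with entries in $\cP_q$, written as in \eqref{repr}, and fix $s\in[0,1]$. For $0\le m\le q$, let $G_{n,m}$ be obtained from $\widetilde F_n$ by multiplying each coefficient by $s^{k_1+\cdots+k_m}$. By \eqref{dec}, $G_{n,0}=\widetilde F_n$ is null.

Given all the copies except $Y^{(m)}$, the entries of $G_{n,m-1}$ belong to the space $\cL$ built on $Y^{(m)}$, and $G_{n,m}=T_sG_{n,m-1}$. Apply Lemma \ref{lem-add} conditionally, in the form \eqref{stable}, and integrate. This gives $\|G_{n,m}\|_0\le\eta+C_\eta\|G_{n,m-1}\|_0$ for every $\eta>0$. By induction, $G_{n,q}$ is null. As $G_{n,q}$ is the decoupled version of $T_sF_n$, \eqref{dec} shows that $T_sF_n$ is null. Each $J_p$ is a linear combination of $q+1$ of the operators $T_s$, so it is stable on $\cP_q$. Lemma \ref{lem-stable} yields \eqref{Dq}.

The last assertion follows as in \cite{Ad}. By passing to subsequences, \eqref{Dq} implies its analogue for convergence in probability. So if $\sum_pF_{n,p}$ converges a.s., each $(F_{n,p})_n$ is Cauchy in probability and has a limit $F_p\in\cC_p$. It remains to apply \eqref{Dq} to $F_{n,p}-F_p$.
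\end{proof}

\subsection{The case of homogeneous sums}

\begin{proof}[Proof of Corollary \ref{cor-hom}]
Here $V_i=\operatorname{span}\{1,X_i\}$. Apply Lemma \ref{lem-const} with $U_i=\{t(X_i-m_i):t\in\R\}$. Since $\tau$ is odd, it says that \eqref{series-hom} is equivalent to the continuity of $J_0$ on $\cL$. By Lemma \ref{lem-stable}, this continuity is necessary for \eqref{Dq}.

Conversely, it implies that $\sum_iB_i(K)<\infty$ for large $K$. By homogeneity, it also gives $\delta>0$ such that $|J_0f|\le1/\delta$ whenever $f\in\cL$ and $\P(|f|>1)\le\delta$. On $V_i$ we have $J_1f=f-J_0f$ and $J_kf=0$ for $k\ge2$. Hence $A_i(K)=0$ for $K\ge1+1/\delta$, and Theorem \ref{thm-gen} applies.
\end{proof}

\begin{obs}\label{rem-hom}
Let $0<p_i\le1/4$. Give $X_i$ mass $1/4$ at each of $\pm1$, mass $1/2-p_i$ at $0$, and density $p_ix^{-2}$ on $(1,\infty)$. As $t\to0$, the left side of \eqref{Adam} equals $p_i\log(1/t)$ and the right side stays bounded. So \eqref{Adam} fails for every $i$. Nevertheless,
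\[
\eqref{Dq}\text{ holds}\quad\Longleftrightarrow\quad\sum_ip_i^2\log^2p_i<\infty .
\]
Indeed, we may take $m_i=0$ and $K\ge2$, so that only $t\le1$ matters in \eqref{series-hom}. Writing $p=p_i$, the expression in braces is
\[
pt\log(e/t)-K\big(t^2/2+p(2t-t^2)\big).
\]
Treating $t\le p^2$ and $t\ge p^2$ separately bounds it by a constant times $p^2\log^2p$. At $t=e^{-2K}p\log(1/p)$ it is at least $\frac14e^{-2K}p^2\log^2p$.
\end{obs}

\section{Almost sure convergence on orthogonal polynomial chaoses}\label{sec-iid}

In this section the $X_i$ are as in Theorem \ref{thm-iid}, and $Y_{i,k}=\varphi_k(X_i)$. We first record a moment comparison of a standard kind.

\begin{lemma}\label{lem-L2}
There is $c>0$ such that $\P(|F|\ge c\|F\|_2)\ge c$ for all $F\in\cP_q$.
\end{lemma}

\begin{proof}
Let $f_i\in V_i$ be centered. The Marcinkiewicz--Zygmund inequality, Jensen's inequality and the equivalence of norms on $V_1$ give
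\[
\Big\|\sum_if_i\Big\|_1\ge c_1\E\Big(\sum_if_i^2\Big)^{1/2}\ge c_1\Big(\sum_i\|f_i\|_1^2\Big)^{1/2}\ge c_2\Big\|\sum_if_i\Big\|_2 .
\]
Since $|\E S|\le\|S\|_1$, there is $\kappa$ such that $\|S\|_2\le\kappa\|S\|_1$ for all $S\in\cL$. Apply this to $\widetilde F$ in each of the $q$ copies in turn, exchanging the $L^1$ and $L^2$ norms by Minkowski's integral inequality. We get $\|\widetilde F\|_2\le\kappa^q\|\widetilde F\|_1$. By \eqref{dec}, $\|F\|_2\le C\|F\|_1$ on $\cP_q$, and the Paley--Zygmund inequality concludes.
\end{proof}

Thus convergence in probability and in $L^2$ agree on $\cP_q$. It follows that $\cC_p$ is the $p$th polynomial chaos, and the two meanings of $J_p$ agree. Moreover $J_0=\E$ is continuous on $\cL$, so $\sum_iB_i(K)<\infty$ for large $K$ by Lemma \ref{lem-const}. The numbers $A_i(K)$ do not depend on $i$. By Theorem \ref{thm-gen}, both \eqref{Dq} and assertion (i) of Theorem \ref{thm-iid} are therefore equivalent to the existence of $K\ge1$ such that
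\begin{equation}\label{one}
\P\big(\max_{k\le q}|c_k\varphi_k(X)|>K\big)\le K\,\P\big(|f(X)|>1\big)\qquad\text{for all }f=\sum_{k=0}^qc_k\varphi_k .
\end{equation}

\begin{lemma}\label{lem-one}
Inequality \eqref{one} holds for some $K$ if and only if \eqref{Rq} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-L2}, there is $\delta>0$ such that $\P(|f(X)|>1)\le\delta$ implies $\max_k|c_k|\le1/\delta$. For $K\ge1/\delta$, it is therefore enough to check \eqref{one} for nonconstant $f$ with $\max_k|c_k|\le1/\delta$. In particular, both conditions hold if $X$ is bounded. From now on $X$ is unbounded, so $\varphi_k$ has degree $k$.

\smallskip
\noindent\emph{From \eqref{one} to \eqref{Rq}.} Choose $L\ge2K$ so large that, for $1\le k\le q$ and $|x|\ge L$, the monic multiple of $\varphi_k$ has modulus at least $|x|^k/2$ at $x$. Put $\Lambda=(4L)^q$. We show by induction on $k\le q$ that, for $t\ge1$ and every set $Z\subset\R$ with $k$ points,
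\begin{equation}\label{induct}
\P(|X|>L\Lambda t)\le(1+K)^k\,\P\big(\dist(X,Z)>t\big).
\end{equation}
For $k=0$ the right side is $1$. For $k\ge1$, set
\[
R=t+\max_{z\in Z}|z|,\qquad f(x)=\frac{\prod_{z\in Z}(x-z)}{t(2R)^{k-1}},\qquad\rho=LR\,(t/R)^{1/q}.
\]
If $\dist(x,Z)\le t$, then $|f(x)|\le1$. Also $\rho\ge L$ and $\rho^k\ge2Kt(2R)^{k-1}$, so the top component of $f$ satisfies $|c_k\varphi_k(x)|>K$ for $|x|>\rho$. By \eqref{one},
\begin{equation}\label{rho}
\P(|X|>\rho)\le K\,\P\big(\dist(X,Z)>t\big).
\end{equation}
If $R\le\Lambda t$, then $\rho\le L\Lambda t$ and \eqref{induct} follows. Otherwise $\rho<R/4$ and $t<R/4$. Let $z$ be a point of $Z$ of largest modulus. Then $|x-z|\le t$ implies $|x|\ge R-2t>\rho$, and \eqref{rho} gives
\[
\P\big(\dist(X,Z\setminus\{z\})>t\big)\le(1+K)\,\P\big(\dist(X,Z)>t\big).
\]
The induction hypothesis for $Z\setminus\{z\}$ now yields \eqref{induct}.

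\smallskip
\noindent\emph{From \eqref{Rq} to \eqref{one}.} Let $C$ be the constant in \eqref{Rq} and put $\eta=1/(C+2)$. Factor $f(x)=a\prod_{j=1}^d(x-w_j)$ over the complex numbers, with $1\le d\le q$, and let
\[
N(s)=|a|\prod_{j=1}^d(s+|w_j|).
\]
The coefficients of $N$ dominate the absolute values of those of $f$. Moreover $c_k$ is a fixed linear combination of the coefficients of $x^k,\ldots,x^q$ in $f$. So there is $C_1$, independent of $f$, such that
\begin{equation}\label{major}
\max_k|c_k\varphi_k(x)|\le C_1N(s)\qquad\text{whenever }s\ge1\text{ and }|x|\le s .
\end{equation}
Let $t$ be the least number in $[1,\infty)$ with $\eta^qN(t)\ge2$. For $|x|\le Ct$, the left side of \eqref{major} is at most a constant $K_0$ independent of $f$. If $t=1$, this is because $|c_k|\le1/\delta$. If $t>1$, it is because $N(Ct)\le C^qN(t)=2(C/\eta)^q$. It thus suffices to prove that
\begin{equation}\label{goal}
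\P(|X|>Ct)\le(q+1)C^{q+1}\,\P\big(|f(X)|>1\big).
\end{equation}

Put $r_j=\eta(t+|w_j|)$ and $Z=\{\operatorname{Re}w_j:j\le d\}$, and let $s\ge t$. Consider $x\in\R$ with $|f(x)|\le1$ and $\dist(x,Z)>s$. There is $j$ with $|x-w_j|<r_j$, since otherwise $|f(x)|\ge\eta^qN(t)\ge2$. For this $j$ we have $r_j>s\ge t$, and
\[
|x|>|w_j|-r_j=r_j/\eta-t-r_j>Cr_j .
\]
Let $s^+$ be the least $r_j$ exceeding $s$. Condition \eqref{Rq} then gives
\[
\P(|X|>Cs)\le C\,\P\big(|f(X)|>1\big)+C\,\P(|X|>Cs^+),
\]
where the last term is absent if no $r_j$ exceeds $s$. Start from $s=t$ and iterate. The process stops after at most $q+1$ steps, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iid}]
We have shown that (i) and (iii) are equivalent to \eqref{Dq}. Assertion (ii), applied to $(F_n)_{n\ge m}$ with $m\to\infty$, implies \eqref{Dq}.

Assume \eqref{Dq}. Then $J_p$ satisfies \eqref{stable} on $\cP_q$, and hence on its $L^2$ closure $\mathcal S_q$. So there is $\delta\in(0,1)$ such that, for every vector $F$ with entries in $\mathcal S_q$,
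\[
\P(|F|>\delta)\le\delta\quad\Longrightarrow\quad\P(|J_pF|>1)\le1/2 .
\]
Given such a vector $F$, put $u=\P(|F|>\delta)$ and $v=\P(|J_pF|>1)$. Splitting $\N$ into $m$ infinite sets, we can form a vector with entries in $\mathcal S_q$ made of $m$ independent copies of $F$. If $mu\le\delta$, the implication above gives $(1-v)^m\ge1/2$, whence $v\le1/m$. It follows that $v\le2u/\delta$; for $u>\delta$ this is trivial. Homogeneity and monotone convergence give (ii).
\end{proof}

\begin{obs}\label{rem-ex}
(a) It is enough to check \eqref{Rq} for large $t$, since one can enlarge $C$. Suppose that $X$ has a density which is nonincreasing on $(t,\infty)$ and nondecreasing on $(-\infty,-t)$. A subset of $(t,\infty)$ of length $2qt$ has at most the mass of $(t,(2q+1)t]$, and likewise on the negative side. Hence $\P(|X|>(2q+1)t)\le\P(\min_j|X-z_j|>t)$. The same argument, with $3q+1$ in place of $2q+1$, applies to eventually monotone mass functions on the integers.

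(b) Fix $q\ge1$, and put $x_m=(m+q)!$ and $p_m=2^{-x_m^2}$ for $m\ge1$. Give $X$ mass $p_m$ at each of $x_m,2x_m,\ldots,qx_m$, and the remaining mass at $0$. This law is sub-Gaussian. Given $t\ge1$, let $m$ be the first index with $x_m>2t$. One of the $q+1$ atoms $0,x_m,\ldots,qx_m$ is at distance greater than $t$ from $z_1,\ldots,z_q$, while $\P(X>2qt)\le2qp_m$. Thus $(R_q)$ holds with $C=2q$. To test $(R_{q+1})$, take these $q+1$ atoms as the points $z_j$, and $t=qx_{m-1}$. For large $m$, the left side is at least $p_m$ and the right side is at most $2qCp_{m+1}$. So $(R_{q+1})$ fails.
\end{obs}

\section{Almost sure convergence on Wiener chaoses of unbounded order}\label{sec-Gauss}

We keep the notation $|\cdot|$ for the maximum norm. The dimension-free inequalities of Carbery and Wright \cite{CW} and of Nazarov, Sodin and Volberg \cite{NSV} hold for all log-concave measures. They bound the mean of $|F|$, for a polynomial $F$ of degree $q$, by $(Cq)^q$ times its median. We need $\sqrt q$ in place of $q$, and a further gain when the median is replaced by a higher quantile. The use of isoperimetry for the integrability of chaoses is classical for a fixed degree; see \cite{AG,LT}. To follow the dependence on the degree we use Remez's inequality \cite[Section 5.1]{BE}: if $P$ is a real polynomial of degree at most $d$, and $E$ is a subset of positive measure of a bounded interval $I$, then
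\begin{equation}\label{Remez}
\sup_I|P|\le\big(4\operatorname{Leb}(I)/\operatorname{Leb}(E)\big)^d\sup_E|P| .
\end{equation}

\begin{lemma}\label{lem-Remez}
There is an absolute constant $C_0$ with the following property. Let $q\ge1$ and $\rho>0$, and let $F$ be a vector with entries in the sum of the Wiener chaoses of orders $0,\ldots,q$. If $\P(|F|>1)<e^{-\rho^2}/8$, then
\[
\E|F|\le C_0^q\big(1+\sqrt q/\rho\big)^q .
\]
\end{lemma}

\begin{proof}
Put $\delta=e^{-\rho^2}/8$. Approximating $F/2$ in $L^2$, we may assume that $F:\R^N\to\R^r$ is a polynomial map of degree at most $q$ with $\gamma(|F|>1)\le\delta$, where $\gamma$ is the standard Gaussian measure. Distances in $\R^N$ are taken in the Euclidean norm $\|\cdot\|$.

Let $G$ have law $\gamma$, and let $U$ be uniform on $[1/2,1]$ and independent of $G$. Define
\[
x^u=\frac{(1-u^2)x+2uG}{1+u^2},\qquad\psi(x)=\P\big(|F(x^U)|>1\big).
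\]
By rotation invariance, $\int\psi\,d\gamma\le\delta$. So the set $B=\{\psi\le2\delta\}$ satisfies $\gamma(B)\ge1/2$.

Let $y=x+h$ with $x\in B$ and $\|h\|\le\rho$. One obtains $y^u$ from $x^u$ by shifting $G$ by $v=(1-u^2)h/(2u)$, and $\|v\|\le\rho$ for $u\in[1/2,1]$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give $\P(G+v\in A)\le e^{\|v\|^2/2}\gamma(A)^{1/2}$ for Borel sets $A$. Averaging over $U$, we get
\[
\psi(y)\le e^{\rho^2/2}\psi(x)^{1/2}\le1/2 .
\]
Hence, for some value of $G$, the set $E=\{u\in[1/2,1]:|F(y^u)|\le1\}$ has measure at least $1/4$. For this value, $u\mapsto(1+u^2)^qF(y^u)$ is a polynomial map of degree at most $2q$. It is bounded by $2^q$ on $E$ and equals $F(y)$ at $u=0$. Applying \eqref{Remez} to each entry on $[0,1]$ gives $|F(y)|\le16^{2q}2^q=512^q$.

Now let $y\in\R^N$ be arbitrary and $x\in B$. On the segment from $x$ to $y$, the bound $512^q$ holds up to distance $\rho$ from $x$. A second use of \eqref{Remez}, followed by an infimum over $x$, gives
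\[
|F(y)|\le2048^q\big(1+\dist(y,B)/\rho\big)^q .
\]
By Gaussian isoperimetry, $\gamma(\dist(\cdot,B)>t)\le e^{-t^2/2}$ for $t>0$. So the $L^q(\gamma)$ norm of $\dist(\cdot,B)$ is at most an absolute constant times $\sqrt q$, and the lemma follows.
\end{proof}

We also need the following bound for any vector $F$ with entries in the same sum of chaoses:
\begin{equation}\label{proj}
\sum_{p=0}^q\E|J_pF|\le(4e)^q\,\E|F| .
\end{equation}
By Mehler's formula, $T_s=\sum_ps^pJ_p$ is positive and preserves expectations for $s\in[0,1]$, so $\E|T_sF|\le\E|F|$. Interpolate the polynomial $s\mapsto T_sF$ at the points $j/q$, $0\le j\le q$. The absolute values of the coefficients of the $j$th Lagrange polynomial add up to at most $(2q)^q/(j!\,(q-j)!)$. Summing over $j$ gives $(4q)^q/q!\le(4e)^q$, which proves \eqref{proj}.

\begin{proof}[Proof of Theorem \ref{thm-Gauss}]
Assume (i), and let $a_nF_n\to0$ a.s. Put
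\[
M_{q,m}=\sup\{a_n|F_n|:n\ge m,\ q_n=q\},\qquad\text{with }\sup\emptyset=0 .
\]
Take $\rho=8eC_0/\sqrt c$. Since $\sup_na_n|F_n|$ is finite a.s., there is $K>0$ with $\P(\sup_na_n|F_n|>K)<e^{-\rho^2}/8$. Lemma \ref{lem-Remez} and monotone convergence give
\[
\E M_{q,1}\le KC_0^q\big(1+\sqrt q/\rho\big)^q\qquad\text{for every }q\ge1 .
\]
In particular, $\E M_{q,m}\to0$ as $m\to\infty$, by dominated convergence. By \eqref{proj} and monotone convergence,
\[
\E\Big[\sup_{n\ge m}\sum_{p\ge0}|J_pF_n|\Big]\le\sum_{q\ge1}(cq)^{-q/2}(4e)^q\,\E M_{q,m}.
\]
Each term on the right tends to zero as $m\to\infty$. The $q$th term is at most $K\big(\frac12+4eC_0/\sqrt{cq}\big)^q$, which is summable in $q$. This proves (iii), and (iii) clearly implies (ii).

Suppose that (i) fails, so that $a_n^{1/q_n}/\sqrt{q_n}\to0$ along a subsequence. Let $\xi=W(h)$ for a unit vector $h$, and $d_n=2\lfloor q_n/2\rfloor$. By Stirling's formula, $\E\xi^{d_n}\ge(c_0q_n)^{q_n/2}$ for an absolute constant $c_0>0$. Put $F_n=\xi^{d_n}/\E\xi^{d_n}$ along the subsequence and $F_n=0$ elsewhere. Along the subsequence,
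\[
a_n|F_n|\le\bigg(\frac{a_n^{1/q_n}\max(1,|\xi|)}{\sqrt{c_0q_n}}\bigg)^{q_n}\to0\quad\text{a.s.},
\]
whereas $J_0F_n=1$. So (ii) fails.
\end{proof}

\begin{obs}
Theorem \ref{thm-Gauss} also applies to limits with infinitely many components. Suppose that $q_n=n$ and that $(cn)^{n/2}(F_n-F)\to0$ a.s.\ for some $c>0$ and some random variable $F$. The theorem, with a smaller $c$, applies to $G_n=4^n(F_n-F_{n-1})$. So $(J_pF_n)_n$ converges a.s., and $\|G_n\|_1\to0$. By hypercontractivity, $\|G_n\|_2\le3^n\|G_n\|_1$, so $(F_n)$ converges in $L^2$. Hence $F\in L^2$ and $J_pF_n\to J_pF$ a.s.\ for every $p$.
\end{obs}

\end{document}
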